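\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\check R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\bB}{\mathbf B}
\newcommand{\E}{\mathsf E}
\newcommand{\X}{\mathsf X}
\newcommand{\G}{\mathsf G}
\newcommand{\hD}{\widehat D}
\newcommand{\hA}{\widehat A}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Algebraic Bethe ansatz for the $U_q(\mathfrak{gl}_n)$ spin chain\\ with triangular boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}
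\maketitle

\begin{abstract}
The algebraic Bethe ansatz is carried out for the open $U_q(\mathfrak{gl}_n)$ spin chain with two upper triangular reflection matrices, for every $n$ and for arbitrary highest weight representations at the sites. One reflection matrix is any upper triangular solution of the reflection equation. The other is any diagonalizable invertible upper triangular solution of the dual equation, and no relation between the two is imposed. On the universal highest weight module of the reflection algebra, an ordered product of $q$-exponentials conjugates the diagonal transfer matrix into the triangular one. This gives the Bethe vectors as explicit sums over subsets of the Bethe roots, together with the off-shell action of the transfer matrix, its eigenvalues and the Bethe equations. These vectors form a basis whenever those of the diagonal chain do. For $n=2$ they are the Bethe vectors of the XXZ chain found by Manojlovi\'c and Salom.
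\end{abstract}

\section{Introduction}

In the quantum inverse scattering method a solution of the Yang--Baxter equation produces a family of commuting operators, and the algebraic Bethe ansatz builds their eigenvectors from a vacuum state \cite{Faddeev}. For a chain with two ends one needs in addition two matrices $K^-$ and $K^+$, which solve the reflection equation and its dual \cite{Sklyanin,MN}. If both are diagonal, the numbers of magnons are conserved. If both are upper triangular, this conservation law is lost but the vacuum survives. The transfer matrix is then block triangular, so its spectrum is that of the diagonal chain, and the problem is to find the eigenvectors.

In rank one this problem is well understood. The XXX chain was treated in \cite{BCR,CAMS}, and a similarity transformation to the diagonal chain was found in \cite{Frassek}. For the spin-$\frac12$ XXZ chain, on-shell vectors were given in \cite{PLS}, and a factorized off-shell formula in \cite{Belliard}. Manojlovi\'c and Salom \cite{MS} considered arbitrary spins. They wrote each Bethe vector as a sum over subsets of the Bethe roots, with coefficients fixed by a recurrence, and obtained the off-shell action of the transfer matrix. Nineteen-vertex models were studied in \cite{PLS19}. For non-triangular boundaries of the XXZ chain one has the modified algebraic Bethe ansatz \cite{ABGP} and the separation of variables \cite{KMN,NT}.

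Less is known in higher rank. The nested Bethe ansatz for diagonal boundaries goes back to \cite{dVGR}, and was extended to arbitrary representations in \cite{BR} for a restricted class of diagonal $K^+$. Certain non-diagonal boundaries were solved by a vertex--face transformation \cite{YZ}, and Bethe states for generic boundaries with $n=3$ were proposed in \cite{Sun}. The reflection matrices themselves have been classified \cite{Mudrov,RV}. For $n\ge3$ the triangular ones form large families, with up to $\lfloor n/2\rfloor$ independent off-diagonal entries. To our knowledge, Bethe vectors for these families have not been constructed.

Here we construct them for every $n$, and so extend the spin chain result of \cite{MS} from $U_q(\mathfrak{gl}_2)$ to $U_q(\mathfrak{gl}_n)$. The vectors are again sums over subsets of the Bethe roots. Their coefficients are polynomial in the off-diagonal entries of $K^+$, and no non-resonance condition between the two boundaries is needed. The result is the Theorem of Section~\ref{sec:ABA}, and it is proved for any number of roots.

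The method is to replace the space of states by the universal highest weight module of the reflection algebra. The raising generators of $U_q(\mathfrak{gl}_n)$ act on this module, although in general they do not act on the space of states in a compatible way. We show that a product of $q$-exponentials of root vectors intertwines the diagonal and the triangular transfer matrices, and we compute the action of the generators on nested Bethe vectors. The quantum group covariance of the reflection algebra, on which this rests, is classical \cite{KS}. In rank one, $q$-exponentials have been used for triangular boundaries in \cite{BK,Tsuboi}, and the shifted creation operators of \cite{Belliard} play a similar role.

The paper is organized as follows. Sections~\ref{sec:chain} and~\ref{sec:RE} describe the chain and the reflection matrices, and Section~\ref{sec:open} the Sklyanin monodromy matrix and its nested structure. The Bethe vectors are constructed in Section~\ref{sec:ABA}. Section~\ref{sec:XXZ} specializes them to the XXZ chain, and Section~\ref{sec:concl} contains the conclusions. The commutation relations, the off-shell action for diagonal $K^+$, and the action of the raising operators are derived in the three appendices.

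\section{Inhomogeneous $U_q(\mathfrak{gl}_n)$ spin chain}\label{sec:chain}

Let $q\neq0$ be a complex number which is not a root of unity. Put $\omega=q-q^{-1}$ and
\begin{equation}
f(x)=\frac{qx-q^{-1}}{x-1},\qquad g(x)=\frac{\omega}{x-1},\qquad \tg(x)=x\,g(x),\qquad h(x)=\frac{g(x^2)}{f(x^2)} .
\end{equation}
These functions satisfy
\[
f=q+g=q^{-1}+\tg,\qquad g(1/x)=-\tg(x),\qquad f(x)f(q^{-2}/x)=1,\qquad 1-h(x)=q/f(x^2).
\]
We use the trigonometric R-matrix \cite{Jimbo} in braid form. In the basis $e_1,\dots,e_n$ of $\CC^n$,
\begin{equation}\label{R}
\R(x)\,e_i\otimes e_j=e_j\otimes e_i+g_{ij}(x)\,e_i\otimes e_j,\qquad
g_{ij}=\begin{cases} g,& i<j,\\ f-1,& i=j,\\ \tg,& i>j.\end{cases}
\end{equation}
It satisfies the Yang--Baxter equation
\begin{equation}\label{YBE}
\R_{12}(x)\R_{23}(xy)\R_{12}(y)=\R_{23}(y)\R_{12}(xy)\R_{23}(x).
\end{equation}
The difference $\R(x)-g(x)$ does not depend on $x$, and $\R(x)$ is diagonalizable with eigenvalues $f(x)$ and $-f(1/x)$. In particular $\R(x)\R(1/x)=f(x)f(1/x)$. Let $E_{ij}$ be the matrix units. For $1\le a<n$ the R-matrix commutes with $H_a\otimes H_a$ and with $\Delta_a$, where
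\begin{equation}\label{sym}
H_a=q^{E_{a+1,a+1}-E_{aa}},\qquad \Delta_a=E_{a,a+1}\otimes1+H_a\otimes E_{a,a+1}.
\end{equation}

The chain has $N$ sites. Site $m$ carries a finite-dimensional space $V_m$ and a Lax matrix $L^{(m)}(x)$, which is rational in $x$, is generically invertible, has entries in $\mathrm{End}\,V_m$, and obeys
\begin{equation}
\R(x/y)L_1(x)L_2(y)=L_1(y)L_2(x)\R(x/y).
\end{equation}
We assume that $V_m$ is graded by $\mathfrak{gl}_n$ weights, that $L_{ij}$ has weight $\epsilon_j-\epsilon_i$, and that $V_m$ has a highest weight, of multiplicity one, with weight vector $v_m$. This covers all irreducible evaluation modules, with arbitrary inhomogeneities. For the vector representation with inhomogeneity $z$,
\begin{equation}\label{Lvec}
L_{ij}(x)=\delta_{ij}+g_{ji}(xz)E_{ji}.
\end{equation}
The space of states, its highest vector and the monodromy matrix are
\[
\cH=V_1\otimes\dots\otimes V_N,\qquad \Omega=v_1\otimes\dots\otimes v_N,\qquad T(x)=L^{(N)}(x)\cdots L^{(1)}(x).
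\]

\section{Reflection equation}\label{sec:RE}

In braid form the reflection equation is
\begin{equation}\label{RE}
\R(x/y)K_1(x)\R(xy)K_1(y)=K_1(y)\R(xy)K_1(x)\R(x/y).
\end{equation}
For $K^-(x)$ we take any rational upper triangular solution. Its diagonal part is also a solution, being a limit of conjugates of $K^-$ by constant diagonal matrices.

The solutions of the dual reflection equation are the matrices \cite{Sklyanin,MN}
\begin{equation}
K^+(x)=\diag(1,q^{-2},\dots,q^{2-2n})\,\cK(x),
\end{equation}
where $\cK(x)=K(q^{-n}/x)$ and $K$ solves \eqref{RE}. We consider the following family. Put $X=q^nx$, and choose $\xi\in\CC$ and integers $1\le\ell_1\le\ell_2\le n$. The diagonal entries of $\cK$ are
\begin{equation}\label{Kdiag}
\cK_i(x)=\begin{cases}1+\xi X,& i\le\ell_1,\\ X(X+\xi),&\ell_1<i\le\ell_2,\\ X^2(1+\xi X),&\ell_2<i .\end{cases}
\end{equation}
Call $a\in\{1,\dots,n-1\}$ a \emph{wall} if $\cK_a\ne\cK_{a+1}$. Choose pairs $i_s<j_s$, $s=1,\dots,\nu$, such that
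\begin{itemize}
\item for each $s$ there is exactly one wall $w_s$ with $i_s\le w_s<j_s$;
\item any two intervals $[i_s,j_s]$ are disjoint, or one lies in the interior of the other.
\end{itemize}
We number the pairs so that $j_s-i_s$ does not decrease with $s$. With arbitrary $\gamma_s\in\CC$ we set
\begin{equation}\label{Kplus}
\cK(x)=\sum_{i=1}^n\cK_i(x)E_{ii}+\sum_{s=1}^{\nu}\gamma_s\big(\cK_{i_s}(x)-\cK_{j_s}(x)\big)E_{i_sj_s}.
\end{equation}

By the classification of Regelskis and Vlaar \cite[Sec.~3.2]{RV} for $n\ge3$, and by the known general solution for $n=2$, these are, up to a scalar factor, all the invertible upper triangular solutions which are diagonalizable for generic $x$. The remaining ones are limits $\xi\to0,\infty$ in which an off-diagonal entry joins two equal diagonal entries. We allow these limits for $K^-$ but not for $K^+$. The classification serves only to identify the family \eqref{Kplus} and is not used in the proofs.

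\section{Inhomogeneous $U_q(\mathfrak{gl}_n)$ spin chain with boundary terms}\label{sec:open}

The Sklyanin monodromy matrix and the transfer matrix are
\begin{equation}
\cT(x)=T(x)K^-(x)T(1/x)^{-1},\qquad t(x)=\tr\big(K^+(x)\cT(x)\big).
\end{equation}
The matrix $\cT(x)$ satisfies \eqref{RE}, and $[t(x),t(y)]=0$ \cite{Sklyanin,MN}. We multiply $\cT(x)$ by a scalar function so that it becomes polynomial in $x$. From \eqref{Kplus},
\begin{equation}\label{t}
t=t_0+\sum_s\gamma_s(\cK_{i_s}-\cK_{j_s})\,c_{i_sj_s},\qquad t_0=\sum_ik_i\cT_{ii},
\end{equation}
where $k_i=q^{2-2i}\cK_i$ and $c_{ij}=q^{2-2i}\cT_{ji}$.

The term of $\cT_{ij}$ which contains $K^-_{kl}$, $k\le l$, has weight $(\epsilon_j-\epsilon_i)+(\epsilon_k-\epsilon_l)$. For $i\ge j$ it therefore raises the weight, unless $i=j$ and $k=l$. Hence
\begin{equation}\label{vac}
\cT_{ij}(x)\Omega=0\quad(i>j),\qquad \cT_{ii}(x)\Omega=\delta_i(x)\Omega,
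\end{equation}
and the functions $\delta_i$ depend only on the diagonal part of $K^-$. It is convenient to use the combinations
\begin{equation}
\alpha_a(x)=\delta_a(x)-\sum_{b<a}h(q^{b-1}x)\,\alpha_b(x),\qquad
\kappa_a(x)=k_a(x)+h(q^{a-1}x)\sum_{i>a}k_i(x).
\end{equation}

By a \emph{representation of rank $n$} we shall mean any vector space $\cV$ with a rational $n\times n$ operator matrix $\cT(x)$ satisfying \eqref{RE} and a vector $\Omega$, the vacuum, satisfying \eqref{vac}. Splitting $\CC^n=\CC e_1\oplus\CC^{n-1}$, we write
\begin{equation}
\cT=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad \hD(x)=D(x)-h(x)A(x),\qquad \hA(x)=\frac{A(x)}{f(x^2)} .
\end{equation}
Here $B$ is a row and $C$ is a column, with indices $2,\dots,n$. Let $\cV'$ be the subspace of all $v\in\cV$ such that $C(x)v=0$ and $A(x)v=\alpha_1(x)v$ for all $x$. The nested ansatz rests on two standard facts \cite{dVGR,BR}. Appendix~\ref{app:comm} proves them in our conventions.

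\begin{lemma}\label{L:nest}
The matrix $\hD(x/q)$ makes $\cV'$ a representation of rank $n-1$, with vacuum $\Omega$ and functions $\alpha_2(x/q),\dots,\alpha_n(x/q)$.
\end{lemma}

To \emph{add a site} $z$ to a representation is to pass to $\CC^n\otimes\cV$ with
\[
\cT^z(x)=\R(xz)\,\cT_1(x)\,\R(x/z).
\]
The first tensor factor is the new site, and the second is the auxiliary space. We write $\langle e_i|$ for the $i$-th coordinate in a site.

\begin{lemma}\label{L:site}
The matrix $\cT^z$ defines a representation with vacuum $e_1\otimes\Omega$, and the following hold.
\begin{enumerate}
\item[(i)] On $e_1\otimes\cV'$ we have $C^z=0$, $A^z(x)=f(xz)f(x/z)\alpha_1(x)$ and $\hD^z=1\otimes\hD$. In particular $\alpha_2,\dots,\alpha_n$ are unchanged.
\item[(ii)] $\langle e_1|B^z(x)=f(xz)B(x)\langle e_1|$.
\item[(iii)] The operator $\cT_1(z)$ intertwines $\cT^z$ with $\cT^{1/z}$ and multiplies the vacuum by $\alpha_1(z)$.
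\item[(iv)] If $z_1$ and then $z_2$ are added, $\R(z_2/z_1)/f(z_2/z_1)$ intertwines the result with the one obtained in the opposite order, and fixes the vacuum.
\end{enumerate}
\end{lemma}

\section{Algebraic Bethe ansatz}\label{sec:ABA}

We begin with the vectors adapted to $t_0(x)$, and then deform them.

Let $J$ be a finite set indexing Bethe roots $u_j$, each with a colour $a(j)\in\{1,\dots,n-1\}$. Let $J_a$ be the set of indices of colour $a$, with $J_0=J_n=\emptyset$. We call the roots \emph{regular} if they are nonzero and distinct, if $\kappa_{a(j)}(u_j)\ne0$ for all $j$, and if $q^{2b}u_ju_k\ne1$ for all $j,k$ and $0\le b\le n$. The identities below are rational in the roots. We prove them for generic roots, and they extend to regular roots, where their denominators do not vanish.

The vector $\BB(J)$ is defined in any representation by induction on the rank. In rank one it is $\Omega$. In rank $n$, let $J_1=\{1,\dots,M\}$, and add the sites $qu_1,\dots,qu_M$, in this order, to the representation of Lemma~\ref{L:nest}. This gives the \emph{nested representation} on $(\CC^{n-1})^{\otimes M}\otimes\cV'$, with matrix
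\begin{equation}\label{Tprime}
\cT'(qx)=\R_M(q^2xu_M)\cdots\R_1(q^2xu_1)\,\hD_1(x)\,\R_1(x/u_1)\cdots\R_M(x/u_M).
\end{equation}
Here $\R_k=\R_{k,k+1}$, and the factor $M+1$ is auxiliary. Let $\Phi(J)$ be its Bethe vector for the roots $qu_k$, $k\notin J_1$, with colours lowered by one. Then
\begin{equation}\label{BB}
\BB(J)=\bB\,\Phi(J),\qquad \bB=B_M(u_M)\cdots B_1(u_1),
\end{equation}
where the row $B_k$ is contracted with the $k$-th site.

Thus $\BB(J)$ is a polynomial in the operators $\cT_{il}(u_k)$ applied to $\Omega$, with coefficients which do not depend on the representation. Consequently, an intertwiner which multiplies the vacuum by a constant multiplies all Bethe vectors by that constant. By Lemma~\ref{L:site}(iv) and the exchange relation \eqref{cBB}, the vector $\BB(J)$ is symmetric in the roots of each colour.

For one root $u$ of colour $a$ we have $\BB=\cT_{a,a+1}(u)\Omega$. For two roots $u$ and $v$, of colours $1$ and $2$,
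\begin{equation}\label{B2}
\begin{split}
\BB(u,v)={}&f(q^2uv)\,\cT_{12}(u)\cT_{23}(v)\Omega\\
&+\Big(\tg(q^2uv)\big(\alpha_3(v)+h(qv)\alpha_2(v)\big)+g(v/u)\alpha_2(v)\Big)\cT_{13}(u)\Omega .
\end{split}
\end{equation}

The eigenvalue will be
\begin{equation}\label{Lambda}
\Lambda(x)=\sum_{a=1}^n\kappa_a(x)\alpha_a(x)\prod_{k\in J_a}\frac{f(u_k/x)}{f(q^{2a-2}xu_k)}\prod_{k\in J_{a-1}}f(x/u_k)f(q^{2a-2}xu_k).
\end{equation}
For $j\in J_a$ and $u=u_j$ put $\widehat\alpha_a(u)=\alpha_a(u)/f(q^{2a-2}u^2)$ and
\begin{align}
P_j(J)&=\widehat\alpha_a(u)\prod_{k\in J_a\setminus j}\frac{f(u_k/u)}{f(q^{2a-2}uu_k)}\prod_{k\in J_{a-1}}f(u/u_k)f(q^{2a-2}uu_k),\\
Q_j(J)&=\alpha_{a+1}(u)\prod_{k\in J_a\setminus j}f(u/u_k)f(q^{2a}uu_k)\prod_{k\in J_{a+1}}\frac{f(u_k/u)}{f(q^{2a}uu_k)} .
\end{align}
With the notation $\res_j\phi=-\omega^{-1}\lim_{x\to u_j}(x/u_j-1)\phi(x)$, the Bethe equations are $F_j=0$, where
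\begin{equation}\label{F}
F_j=\res_j\Lambda=\kappa_a(u)P_j(J)-f(q^{2a}u^2)\,\kappa_{a+1}(u)\,Q_j(J).
\end{equation}

\begin{prop}\label{P:diag}
In every representation,
\begin{equation}\label{offdiag}
t_0(x)\BB(J)=\Lambda(x)\BB(J)+\sum_{j\in J}F_j\,U_j(x),
\end{equation}
where the vectors $U_j(x)$ are given by the recursion \eqref{U1}, \eqref{U2}.
\end{prop}

The proof is in Appendix~\ref{app:off}. It follows the usual nested scheme. We include it because we need all the diagonal matrices \eqref{Kdiag}, whereas \cite{BR} allows two blocks, the first of size at most one.

We now turn to $t(x)$. Let $\mathfrak A$ be the algebra generated by the coefficients of a polynomial matrix $\cT(x)$, of the same degree as that of the chain, subject only to \eqref{RE}. Let $\mathfrak I$ be the left ideal generated by the coefficients of $\cT_{ij}(x)$, $i>j$, and of $\cT_{ii}(x)-\delta_i(x)$. The \emph{universal highest weight module} is $\cM=\mathfrak A/\mathfrak I$. It is a representation whose vacuum, again written $\Omega$, is the class of $1$. There is an intertwiner $\pi:\cM\to\cH$ which preserves the vacuum.

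For $1\le a<n$, define an automorphism $\mathsf H_a$ and a twisted derivation $\E_a$ of the free algebra on the same generators by
\begin{equation}\label{defE}
\begin{gathered}
\mathsf H_a(\cT)=H_a\cT H_a^{-1},\qquad \E_a(\cT)=E_{a,a+1}\cT-H_a\cT H_a^{-1}E_{a,a+1},\\
\E_a(YZ)=\E_a(Y)Z+\mathsf H_a(Y)\E_a(Z).
\end{gathered}
\end{equation}
If the entries of $\cT$ act by left multiplication, this reads
\begin{equation}\label{equiv}
(\E_a-E_{a,a+1})\,\cT(x)=H_a\cT(x)H_a^{-1}\,(\E_a-E_{a,a+1}).
\end{equation}
It follows that
\begin{equation}\label{cov}
(\E_a-\Delta_a)\,W=(H_a\otimes H_a)\,W\,(H_a\otimes H_a)^{-1}(\E_a-\Delta_a)
\end{equation}
for $W=\cT_1(x)$. By \eqref{sym} this holds also for $W=\R(x)$, and hence for all products of such factors and their linear combinations. Take for $W$ the difference of the two sides of \eqref{RE}, and apply \eqref{cov} to $1$. We find that $\E_a$, like $\mathsf H_a$, preserves the span of the defining relations. So $\E_a$ acts on $\mathfrak A$.

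Let $\theta_i=q^{\delta_{i,a+1}-\delta_{ia}}$ be the diagonal entries of $H_a$. In components, \eqref{equiv} is
\begin{equation}\label{comp}
\E_a\cT_{ij}=\theta_i\theta_j^{-1}\cT_{ij}\E_a+\delta_{ia}\cT_{a+1,j}-\delta_{j,a+1}\,q\,\theta_i\cT_{ia}.
\end{equation}
For $i\ge j$ the last two terms lie strictly below the diagonal. Hence $\E_a$ preserves $\mathfrak I$. It therefore acts on $\cM$, where \eqref{equiv} holds and $\E_a\Omega=0$. On a monomial $\cT_{i_1j_1}\cdots\cT_{i_pj_p}\Omega$ it preserves the length and lowers $\sum(j_k-i_k)$ by one. So any given vector is killed by all sufficiently long products of the $\E_a$.

To a pair $(i_s,j_s)$ with wall $w=w_s$ we attach the root vector $\X_s=\X_{i_sj_s}$, defined by
\begin{equation}\label{X}
\X_{w,w+1}=\E_w,\qquad
\X_{w,j+1}=\E_j\X_{wj}-q^{-1}\X_{wj}\E_j,\qquad
\X_{i-1,j}=\X_{ij}\E_{i-1}-q\,\E_{i-1}\X_{ij}.
\end{equation}
Put $(k)=1+q^2+\dots+q^{2k-2}$, $(k)!=(1)\cdots(k)$, and $\exp_qZ=\sum_kZ^k/(k)!$. Then
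\begin{equation}\label{G}
\G=\exp_q(\gamma_1\X_1)\,\exp_q(\gamma_2\X_2)\cdots\exp_q(\gamma_\nu\X_\nu)
\end{equation}
is a well defined invertible operator on $\cM$, and it does not depend on $x$.

\begin{prop}\label{P:G}
On $\cM$ we have $\G\,t_0(x)=t(x)\,\G$.
\end{prop}

\begin{proof}
For $i<j$, formula \eqref{comp} gives
\begin{align}
[\E_a,t_0]&=(\cK_a-\cK_{a+1})\,c_{a,a+1},\label{Et}\\
\E_ac_{ij}&=q^{\delta_{ai}-\delta_{a,i-1}+\delta_{a,j-1}-\delta_{aj}}\,c_{ij}\E_a+\delta_{aj}\,c_{i,j+1}-q^{-1}\delta_{a,i-1}\,c_{i-1,j}.\label{Ec}
\end{align}
Fix $s$. By \eqref{Et}, all the $\E_a$ which occur in $\X_s$, other than $\E_w$, commute with $t_0$. By \eqref{Ec},
\[
\E_jc_{ij}-q^{-1}c_{ij}\E_j=c_{i,j+1},\qquad c_{ij}\E_{i-1}-q\,\E_{i-1}c_{ij}=c_{i-1,j}.
\]
Induction along \eqref{X} now gives $[\X_{ij},t_0]=(\cK_w-\cK_{w+1})c_{ij}$ at every step. Since $w$ is the only wall of the pair,
\[
[\X_s,t_0]=C_s,\qquad C_s=(\cK_{i_s}-\cK_{j_s})\,c_{i_sj_s}.
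\]

Each monomial of $\X_s$ contains each $\E_a$, $i_s\le a<j_s$, exactly once. For these $a$ the last two terms of \eqref{Ec} vanish, and the exponents add up to $2$. Hence $\X_sC_s=q^2C_s\X_s$, and so $[\X_s^k,t_0]=(k)\,C_s\X_s^{k-1}$. Therefore
\begin{equation}\label{onestep}
\exp_q(\gamma_s\X_s)\,t_0=(t_0+\gamma_sC_s)\exp_q(\gamma_s\X_s).
\end{equation}

Finally let $s<s'$. Then $[i_s,j_s]$ is disjoint from $[i_{s'},j_{s'}]$ or lies in its interior. In both cases no $a$ with $i_s\le a<j_s$ equals $i_{s'}-1$, $i_{s'}$, $j_{s'}-1$ or $j_{s'}$. By \eqref{Ec}, $\X_s$ commutes with $C_{s'}$. Applying \eqref{onestep} for $s=\nu,\nu-1,\dots,1$ we obtain $\G t_0=(t_0+\sum_s\gamma_sC_s)\G$. By \eqref{t} this is the assertion.
\end{proof}

This suggests taking $\pi\G\BB(J)$ as the Bethe vector. For one root $u$ of colour $a$, formula \eqref{comp} gives
\[
\E_a\BB(u)=\big(\delta_{a+1}(u)-\delta_a(u)\big)\Omega=\big(\alpha_{a+1}(u)-q\,\widehat\alpha_a(u)\big)\Omega .
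\]
For the vector \eqref{B2}, with $p=q^2uv$ and $r=v/u$, it gives together with \eqref{cAB}
\begin{align*}
\E_1\BB(u,v)&=\big(f(r)\alpha_2(u)-qf(p)\widehat\alpha_1(u)\big)\BB(v),\\
\E_2\BB(u,v)&=\big(\alpha_3(v)-qf(r)f(p)\widehat\alpha_2(v)\big)\BB(u).
\end{align*}
In each case $\E_a$ removes a root of colour $a$. This is true in general, as we prove in Appendix~\ref{app:E}.

\begin{prop}\label{P:E}
In $\cM$,
\begin{equation}\label{EB}
\E_a\BB(J)=\sum_{j\in J_a}b_j(J)\,\BB(J\setminus j),\qquad
b_j(J)=\big(Q_j(J)-qP_j(J)\big)\prod_{k\in J_{a+1}}f(q^{2a}u_ju_k).
\end{equation}
\end{prop}

The operator $\G$ can thus be replaced by a finite numerical matrix. On the space with basis $|I\rangle$, $I\subseteq J$, define
\begin{equation}
\varepsilon_a|I\rangle=\sum_{j\in I_a}b_j(I)\,|I\setminus j\rangle .
\end{equation}
Let $G$ be given by \eqref{X} and \eqref{G} with $\varepsilon_a$ in place of $\E_a$. Its entries $\langle I|G|J\rangle$ are polynomials in the $\gamma_s$ and the $b_j$, and $\langle J|G|J\rangle=1$. We also write $\BB^0(J)\in\cH$ for the Bethe vector of the \emph{diagonal chain}, in which $K^-$ and $K^+$ are both replaced by their diagonal parts.

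\begin{theorem}
Consider the chain of Section~\ref{sec:chain}, with any $n\ge2$, any upper triangular solution $K^-$ of \eqref{RE}, and $K^+$ given by \eqref{Kplus}. For regular roots define the vector
\begin{equation}\label{Psi}
\Psi(J)=\sum_{I\subseteq J}\langle I|G|J\rangle\,\BB(I)\ \in\ \cH .
\end{equation}
\begin{enumerate}
\item[(i)] The vector $\Psi(J)$ is symmetric in the roots of each colour. The off-shell action of the transfer matrix is
\begin{equation}\label{off}
t(x)\Psi(J)=\Lambda(x)\Psi(J)+\sum_{j\in J}F_j\;\pi\G\,U_j(x),
\end{equation}
with $U_j(x)$ computed in $\cM$. In particular, $t(x)\Psi(J)=\Lambda(x)\Psi(J)$ if the Bethe equations $F_j=0$ hold. The functions $\Lambda$ and $F_j$ are those of the diagonal chain.
\item[(ii)] The difference $\Psi(J)-\BB^0(J)$ is a sum of vectors of weights higher than that of $\BB^0(J)$. If the vectors $\BB^0$ of some collection of families of roots are linearly independent, so are the corresponding vectors $\Psi$.
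\item[(iii)] Suppose that the on-shell vectors $\BB^0$ of some regular solutions form a basis of $\cH$. Then, for all values of the off-diagonal entries of $K^\pm$, the corresponding vectors $\Psi$ form a basis of eigenvectors of $t(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:E}, the map $|I\rangle\mapsto\BB(I)\in\cM$ intertwines $\varepsilon_a$ with $\E_a$. Hence $\Psi(J)=\pi\G\BB(J)$, which is symmetric because $\BB(J)$ is. Apply $\pi\G$ to \eqref{offdiag}, written in $\cM$, and use Proposition~\ref{P:G}. This gives \eqref{off}. The functions $\alpha_a$ and $\kappa_a$ involve only the diagonal entries of $K^\pm$, so (i) is proved.

The R-matrix conserves weights. So, if $\cT_{il}$ is given the weight $\epsilon_l-\epsilon_i$, the polynomial defining $\BB(I)$ is homogeneous of weight $-\sum_{j\in I}(\epsilon_{a(j)}-\epsilon_{a(j)+1})$. In $\cH$, each off-diagonal entry of $K^-$ raises the weight, and so does the omission of a root from $J$. This proves the first statement of (ii). Given a nontrivial linear relation among the $\Psi(J)$, let $m$ be the largest value of $|J|$ which occurs in it. Its components at $m$ simple roots below the highest weight form a nontrivial relation among the $\BB^0(J)$. This completes (ii), and (iii) follows from (i) and (ii).
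\end{proof}

As an illustration, take $n=3$, $\ell_1=1$, $\ell_2=3$ and the single pair $(1,3)$. Then $K^+$ has an entry in the upper right corner, and $\X_1=\E_2\E_1-q^{-1}\E_1\E_2$. For the two roots in \eqref{B2}, with $p=q^2uv$ and $r=v/u$,
\begin{equation}
\begin{split}
\Psi(u,v)=\BB(u,v)+\gamma_1\Big[&\alpha_2(u)\big(\tg(r)\alpha_3(v)+f(r)g(p)\widehat\alpha_2(v)\big)\\
&-q\,\widehat\alpha_1(u)\big(\tg(p)\alpha_3(v)+f(p)g(r)\widehat\alpha_2(v)\big)\Big]\Omega .
\end{split}
\end{equation}

The passage through $\cM$ is essential, because $\E_a$ need not preserve $\ker\pi$. For example, if $N=0$ and $K^-$ is diagonal, then $\pi\cT_{a,a+1}(u)\Omega=0$, while $\pi\E_a\cT_{a,a+1}(u)\Omega=(\delta_{a+1}(u)-\delta_a(u))\Omega$.

\section{Corresponding XXZ chain}\label{sec:XXZ}

Let $n=2$, $\ell_1=1$, $\ell_2=2$, with the single pair $(1,2)$. The operators $\mathcal A,\mathcal B,\mathcal C,\widehat{\mathcal D}$ and the parameters of \cite{MS} are related to ours, up to the overall normalizations of $\cT$ and $K^+$, by
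\begin{gather*}
x=e^{2\lambda},\qquad q=e^\eta,\qquad A=e^{\lambda}\mathcal A,\qquad B=\mathcal B,\qquad C=\mathcal C,\qquad \hD=e^{-\lambda}\widehat{\mathcal D},\\
\xi=-e^{-2\xi^+},\qquad \gamma_1=e^{-\xi^+-\eta}\,\psi^+/\kappa^+ .
\end{gather*}
Under this substitution $\gamma_1b_j(J)$ is the function $b^{(1)}_M$ of \cite{MS}. Since $G=\exp_q(\gamma_1\varepsilon_1)$, the coefficient of $\BB(J\setminus S)$ in \eqref{Psi}, with $|S|=k$, is
\begin{equation}\label{rec}
\frac{\gamma_1^k}{(k)!}\sum_{(j_1,\dots,j_k)}b_{j_1}(J)\,b_{j_2}(J\setminus j_1)\cdots b_{j_k}(J\setminus\{j_1,\dots,j_{k-1}\}),
\end{equation}
where the sum runs over the orderings of $S$. As $(k)!=q^{k(k-1)/2}[k]_q!$, this is exactly the recurrence for $b^{(k)}_M$ in \cite{MS}. That recurrence is therefore the expansion of a single $q$-exponential.

In this case $U_j(x)$ is a scalar multiple of $\BB(J)$ with $u_j$ replaced by $x$. So $\pi\G U_j(x)$ is the same multiple of $\Psi(J)$ with $u_j$ replaced by $x$, and \eqref{off} becomes the off-shell action of \cite{MS} for every number of roots.

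The sum \eqref{rec} can be evaluated. Put $\bar u_j=q^{-2}/u_j$, $\phi(u_j)=\alpha_2(u_j)$ and $\phi(\bar u_j)=-q\,\widehat\alpha_1(u_j)$. Then
\[
b_j(J)=\sum_{z\in\{u_j,\bar u_j\}}\phi(z)\prod_{l\in J\setminus j}f(z/u_l)f(z/\bar u_l).
\]
The sum over all orderings of $\prod_{i<l}f(z_i/z_l)$ equals $[k]_q!$ \cite[Ch.~III, (1.4)]{Macdonald}. Hence \eqref{rec} equals
\begin{equation}
\gamma_1^k\,q^{-k(k-1)/2}\sum_{z_j\in\{u_j,\bar u_j\}}\ \prod_{j\in S}\Big(\phi(z_j)\prod_{l\in J\setminus S}f(z_j/u_l)f(z_j/\bar u_l)\Big)\prod_{\substack{j,j'\in S\\ j<j'}}f(q^2z_jz_{j'}).
\end{equation}
For $J=S$ and $k=2$ this reproduces the four-term expression for $b^{(2)}_2$ in \cite{MS}. Explicit on-shell coefficients for spin $\frac12$ were given in \cite{PLS}.

\section{Conclusions}\label{sec:concl}

We have constructed the Bethe vectors of the open $U_q(\mathfrak{gl}_n)$ chain with two upper triangular boundaries, for every rank, for arbitrary highest weights and inhomogeneities, and for any number of roots. The effect of the off-diagonal entries of $K^+$ is contained in the one operator \eqref{G}. It acts on nested Bethe vectors by removing roots, and it carries the off-shell action of the diagonal transfer matrix into that of the triangular one. The off-diagonal entries of $K^-$ enter only through the representation of $\cT(x)$.

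The result has the following limits. We have assumed that $q$ is not a root of unity, and the non-diagonalizable limits of $K^+$ are not covered. Part (iii) of the Theorem transfers completeness from the diagonal chain, but does not prove it for that chain. We have not studied the quasi-classical limit.

The definition \eqref{defE} uses only the symmetry \eqref{sym}, and the R-matrices of the other quantum affine algebras have symmetries of the same kind. It would be of interest to extend \eqref{G} and \eqref{EB} to them, starting with the nineteen-vertex models of \cite{PLS19}.

\appendix

\section{Commutation relations}\label{app:comm}

Put $p=xy$, $r=x/y$ and $Y(x,y)=\cT_1(x)\R(p)\cT_1(y)$. By \eqref{R},
\[
Y^{ab}_{cd}(x,y)=\cT_{ad}(x)\cT_{bc}(y)+\delta_{bd}\sum_mg_{mb}(p)\,\cT_{am}(x)\cT_{mc}(y).
\]
The component $(ab;cd)$ of the reflection equation is
\[
Y^{ba}_{cd}(x,y)+g_{ab}(r)Y^{ab}_{cd}(x,y)=Y^{ab}_{dc}(y,x)+g_{cd}(r)Y^{ab}_{cd}(y,x).
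\]
Below, $i,j,k,l\ge2$, and $\R$ acts on $\CC^{n-1}\otimes\CC^{n-1}$. The component $(11;ij)$ is
\begin{equation}\label{cBB}
f(r)\,B_2(x)B_1(y)=B_2(y)B_1(x)\R(r).
\end{equation}
The component $(11;1j)$, with $x$ and $y$ exchanged, and the component $(1i;jk)$ are
\begin{align}
f(p)A(x)B(y)&=f(1/r)B(y)A(x)+\tg(r)B(x)A(y)-\tg(p)B(x)D(y),\label{AB0}\\
D_2(x)B_1(y)&=\big[B_1(y)\R(p)D_1(x)+g(p)A(y)B_1(x)\big]\R(r)\notag\\
&\quad-g(r)\big[B_1(x)\R(p)D_1(y)+g(p)A(x)B_1(y)\big].\label{DB0}
\end{align}
We shall use the identities
\begin{align}
&\tg(r)-\tg(p)h(y)=\tg(r)f(p)/f(y^2),\label{I1}\\
&\R(p)-g(p)\tg(p)/f(p)=\R(q^2p),\label{I2}\\
&h(x)\big[f(p)\R(q^2p)\R(r)-f(1/r)\big]=g(r)g(p)\big[\R(r)+f(1/r)\big],\label{I3}\\
&g(r)\R(q^2p)-h(x)\tg(p)/f(p)=g(r)\R(q^2x^2),\label{I4}\\
&g(p)f(r)\R(r)-\tg(r)\big[g(r)g(p)+h(x)\big]=g(p)f(r)\R(q^2x^2),\label{I5}\\
&g(p)f(r)-g(r)h(y)f(p)=g(p)/f(y^2),\label{I6}\\
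&h(y)\R(q^2p)+g(p)\tg(r)/f(p)=h(y)\R(r).\label{I7}
\end{align}
Since $\R(x)-g(x)$ is constant, all of them except \eqref{I3} are scalar identities. Identity \eqref{I3} is checked on the two eigenspaces of $\R$.

Substituting $D=\hD+hA$ in \eqref{AB0} and using \eqref{I1}, we get
\begin{equation}\label{cAB}
A(x)B(y)=\frac{f(y/x)}{f(xy)}B(y)A(x)+B(x)\Big[\tg(x/y)\hA(y)-q^{-1}\tg(q^2xy)\hD(y)\Big].
\end{equation}
Next subtract $h(x)A(x)B_1(y)$ from \eqref{DB0}, and eliminate the products $AB$ by \eqref{AB0}. In the terms beginning with $B(y)$, the coefficient of $D(x)$ is simplified by \eqref{I2}, and $A(x)$ cancels by \eqref{I3} once $D$ is replaced by $\hD+hA$. In the terms beginning with $B(x)$, the coefficient of $D(y)$ is simplified by \eqref{I2} and \eqref{I4}, and that of $A(y)$ by \eqref{I5} and \eqref{I6}. The result is
\begin{equation}\label{cDB}
\begin{split}
\hD_2(x)B_1(y)={}&B_1(y)\R(q^2xy)\hD_1(x)\R(x/y)\\
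&+B_1(x)\R(q^2x^2)\Big[q\,g(q^2xy)\hA(y)-g(x/y)\hD_1(y)\Big].
\end{split}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:nest}]
Write $\alpha=\alpha_1$. On $v\in\cV'$ the components $(ij;1k)$ and $(1i;1k)$ reduce to $C_i(y)D_{jk}(x)v=0$ and $A(y)D_{ik}(x)v=\alpha(y)D_{ik}(x)v$. So $D$ preserves $\cV'$. On $\cV'$ the component $(1i;k1)$ is
\[
f(p)C(x)B(y)=g(p)\alpha(x)\alpha(y)+\tg(r)\alpha(y)D(x)-g(r)\alpha(x)D(y)-\tg(p)D(x)D(y).
\]
The components $(ij;kl)$ say that $Y'(x,y)=D_1(x)\R(p)D_1(y)+g(p)C_1(x)B_1(y)$ satisfies
\begin{equation}\label{lin}
\R(r)Y'(x,y)=Y'(y,x)\R(r).
\end{equation}
Insert the expression for $C(x)B(y)$. By \eqref{I2} and \eqref{I7},
\begin{align*}
Y'(x,y)={}&\hD_1(x)\R(q^2p)\hD_1(y)+\Big[h(y)\alpha(y)D_1(x)\R(r)+h(x)\alpha(x)\R(1/r)D_1(y)\Big]\\
&+\alpha(x)\alpha(y)\Big[g(p)^2/f(p)-h(x)h(y)\R(q^2p)\Big].
\end{align*}
The second summand satisfies \eqref{lin} because $\R(r)\R(1/r)$ is a scalar. The third does so because it is symmetric in $x,y$ and commutes with $\R(r)$. Hence the first satisfies \eqref{lin}, which is \eqref{RE} for $\hD(x/q)$. The statement about the vacuum follows from the definition of the $\alpha_a$.
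\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:site}]
We have $\cT^z=L\cT\widetilde L$, where $L$ is \eqref{Lvec} and $\widetilde L_{ij}=\delta_{ij}+g_{ij}(x/z)E_{ji}$. The matrix $\widetilde L(x)$ is proportional to $L(1/x)^{-1}$, so $\cT^z$ satisfies \eqref{RE} \cite{Sklyanin}.

We have $\widetilde L_{lj}e_1=\delta_{lj}e_1+\delta_{l1}g_{1j}(x/z)e_j$. On $e_1\otimes\cV'$ this gives $C^z=0$, $A^z=f(xz)f(x/z)\alpha_1$ and $D^z=D+g(xz)g(x/z)\alpha_1$. Statement (i) now follows from
\[
h(x)\big[f(xz)f(x/z)-1\big]=g(xz)g(x/z).
\]
Statement (ii) follows from $\langle e_1|L_{1k}=\delta_{1k}f(xz)\langle e_1|$ and $\langle e_1|\widetilde L_{lj}=\delta_{lj}\langle e_1|$ for $j\ge2$. Statement (iii) is \eqref{RE} with $y=z$, together with \eqref{vac}. Statement (iv) follows by applying \eqref{YBE} on each side of $\cT_1(x)$.
\end{proof}

\section{Off-shell action}\label{app:off}

The usual symmetry argument for the unwanted terms requires certain monomials to be independent. We first justify this.

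\begin{lemma}\label{L:indep}
For generic $q,x_0,\dots,x_M$ there is an operator solution of \eqref{RE} in which the monomials
\[
\Big(\prod_{i\ne j}\cT_{1l_i}(x_i)\Big)\cT_{kl}(x_j),\qquad 0\le j\le M,\quad l_i\ge2,\quad k=l=1\ \text{ or }\ k,l\ge2,
\]
are linearly independent. The factors of the product are taken in a fixed order.
\end{lemma}

\begin{proof}
Start from $\cT=1$ and add $N_s$ sites with parameter $z_s$, for $s=0,\dots,M$. As $q\to1$,
\[
\cT_{ab}(x)=\delta_{ab}+\omega\lambda_{ab}(x)+O(\omega^2),\qquad
\lambda_{ab}(x)=\sum_s\frac{z_s(x^2-1)}{(x-z_s)(xz_s-1)}E^{(s)}_{ba},
\]
where the $E^{(s)}_{ba}$ generate $\mathfrak{gl}_n$ on the $s$-th group of sites. For generic $z_s$, the $\lambda_{ab}(x_i)$ form a basis of $\mathfrak{gl}_n^{\oplus(M+1)}$. By the Poincar\'e--Birkhoff--Witt theorem, the products $\prod_{i\ne j}\lambda_{1l_i}(x_i)$ and $\big(\prod_{i\ne j}\lambda_{1l_i}(x_i)\big)\lambda_{kl}(x_j)$ are independent in its enveloping algebra.

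The algebra $U(\mathfrak{gl}_n)$ acts faithfully on $\bigoplus_N(\CC^n)^{\otimes N}$. So these products stay independent in a finite direct sum of the above solutions. They are the leading coefficients in $\omega$ of $\prod_{i\ne j}\cT_{1l_i}(x_i)$ and of $\big(\prod_{i\ne j}\cT_{1l_i}(x_i)\big)(\cT_{kl}(x_j)-\delta_{kl})$. These operators are therefore independent for generic $q$, which implies the lemma.
\end{proof}

For $j\in J_1$, a superscript $(j)$ will mean that the roots of colour $1$ are reordered so that $u_j$ occupies the place $M$. By \eqref{cBB}, $\bB=\bB^{(j)}S_j$, where $S_j$ is a product of normalized R-matrices. By Lemma~\ref{L:site}(iv), $S_j\Phi=\Phi^{(j)}$.

Suppose that an operator $A$ or $\hD$ is moved to the right of a product of $B$'s by \eqref{cAB} and \eqref{cDB}, and that the $B$'s are then ordered by \eqref{cBB}. The result is a combination of the monomials of Lemma~\ref{L:indep}. Its coefficients are rational functions which do not depend on the representation, and by the lemma they are unique. Hence \emph{the terms whose last factor has the argument $u_j$ may be computed from $\bB^{(j)}S_j$ instead of $\bB$.}

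\begin{proof}[Proof of Proposition~\ref{P:diag}]
Put $k_{n+1}=x^2k_1$ and $d_a=qk_{a+1}-q^{-1}k_a$ for $1\le a\le n$. Call $(k_1,\dots,k_n)$ \emph{admissible} if at most two of the $d_a$ are nonzero and, when there are two, the later one is a constant multiple of $x$ times the earlier one. For \eqref{Kdiag} with $\ell_1<\ell_2$ we have $d_{\ell_1}\propto X^2-1$ and $d_{\ell_2}\propto X(X^2-1)$, and the other $d_a$ vanish. For $\ell_1=\ell_2$ only $d_{\ell_1}$ is nonzero. So our functions $k_i$ are admissible.

Removing $k_1$ and passing to the variable $qx$ replaces $(d_1,\dots,d_n)$ by
\[
(d_2,\dots,d_{n-1},\,d_n+q^2x^2d_1).
\]
This preserves admissibility. We prove the proposition for all admissible $k_i$ by induction on the rank, rank one being trivial.

Let $k'=\diag(k_2,\dots,k_n)$, so that $t_0=\kappa_1A+\tr(k'\hD)$. The partial trace $\Theta(x)=\tr_2\big(k'_2\R(q^2x^2)\big)$ is diagonal, with entries
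\[
\Theta_i=g(q^2x^2)\sum_{l\ge2}k_l+qk_i+\omega\sum_{2\le l<i}k_l,\qquad 2\le i\le n .
\]
Put $\Sigma^-_i=\sum_{a<i}d_a$ and $\Sigma^+_i=\sum_{a\ge i}d_a$. Then $\Theta_i-q^{-1}\kappa_1=\Sigma_i^-$ and $qx^2\kappa_1-\Theta_i=\Sigma_i^+$.

By \eqref{cAB} and \eqref{cDB}, the part of $t_0(x)B(y)$ which begins with $B(x)$ is $B(x)[\zeta\hA(y)-\zeta'\hD(y)]$. Here $\zeta$ and $\zeta'$ are diagonal matrices with entries
\begin{align*}
\zeta_i&=\kappa_1(x)\tg(x/y)+q\,\Theta_i(x)g(q^2xy)=\frac{q\omega\big(y\Sigma_i^+(x)+x\Sigma_i^-(x)\big)}{(x-y)(q^2xy-1)},\\
\zeta'_i&=q^{-1}\kappa_1(x)\tg(q^2xy)+\Theta_i(x)g(x/y)=\frac{\omega y\big(\Sigma_i^+(x)+q^2xy\,\Sigma_i^-(x)\big)}{(x-y)(q^2xy-1)} .
\end{align*}
By admissibility, $\Sigma_i^+(x)$ and $x\Sigma_i^-(x)$ are constant multiples of a single function. So the ratio $\zeta_i:\zeta_i'$ does not depend on $x$. The residues at $x=y$ show that it equals $\kappa_1(y):\Theta_i(y)$. With the diagonal matrix $Z(x,y)=\zeta/\kappa_1(y)$, this part of $t_0(x)B(y)$ is therefore
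\begin{equation}\label{unw}
B(x)\,Z(x,y)\big[\kappa_1(y)\hA(y)-\Theta(y)\hD(y)\big].
\end{equation}

Now consider $t_0(x)\bB\Phi$. The terms in which $A$ and $\hD$ keep the argument $x$ sum to $\bB\,\tau(x)\Phi$, where
\[
\tau(x)=\kappa_1(x)\alpha_1(x)\prod_{k\in J_1}\frac{f(u_k/x)}{f(xu_k)}+\tr\big(k'(x)\cT'(qx)\big).
\]
A term whose last factor has the argument $u_M$ can arise in only one way. One takes \eqref{unw} with $y=u_M$ at the first step, and keeps the argument at all later steps. The bracket in \eqref{unw} then becomes
\[
\kappa_1(u_M)\widehat\alpha_1(u_M)\prod_{k<M}\frac{f(u_k/u_M)}{f(u_ku_M)}-\Theta_M(u_M)\,\cT''_M(qu_M).
\]
Here $\cT''_M$ is the matrix \eqref{Tprime} for the first $M-1$ sites, with the $M$-th site as its auxiliary space. Since $\res_M\R(x/u_M)=-1$ and $\res_Mf(u_M/x)=1$, this expression is $\res_M\tau$.

Let $\bB^{(j)}(x)$ denote $\bB^{(j)}$ with $u_j$ replaced by $x$. The symmetry argument gives
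\[
t_0(x)\bB\Phi=\bB\,\tau(x)\Phi+\sum_{j\in J_1}\bB^{(j)}(x)\,Z_M(x,u_j)\res_j\big(\tau^{(j)}\Phi^{(j)}\big).
\]
By the induction hypothesis and Lemmas~\ref{L:nest} and~\ref{L:site}(i),
\[
\tau(x)\Phi=\Lambda(x)\Phi+\sum_{k\notin J_1}F_k\,U'_k(qx),
\]
where $U'_k$ are the unwanted vectors of the nested representation. Substituting, we obtain \eqref{offdiag} with
\begin{align}
U_j(x)&=\bB^{(j)}(x)\,Z_M(x,u_j)\,\Phi^{(j)},&& j\in J_1,\label{U1}\\
U_k(x)&=\bB\,U'_k(qx)+\sum_{j\in J_1}\bB^{(j)}(x)\,Z_M(x,u_j)\res_jU_k'^{\,(j)}(qx),&& k\notin J_1.\label{U2}
\end{align}

It remains to see that these vectors are finite for regular roots. By induction, $U_k(x)$ depends on $x$ linearly through the entries of $\cT(x)$. Its coefficients have poles only where $x=u_l$, $q^{2b}xu_l=1$ or $q^{2b}x^2=1$, with $1\le b\le n$. Applied to $U_k'$, this shows that its pole at $x=u_j$, $j\in J_1$, comes only from $\cT'(qx)$. That pole is simple, so the residues in \eqref{U2} exist.
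\end{proof}

\section{Bethe vectors}\label{app:E}

\begin{proof}[Proof of Proposition~\ref{P:E}]
We prove \eqref{EB}, by induction on the rank, in every representation which carries an operator $\E_a$ satisfying \eqref{equiv} and $\E_a\Omega=0$.

\medskip\noindent\emph{The case $a\ge2$.} Write $\E$, $E$, $H$ for $\E_a$, $E_{a,a+1}$, $H_a$. The blocks of \eqref{equiv} are
\begin{gather*}
\E A=A\E,\qquad \E B=BH^{-1}(\E-E),\\
(\E-E)C=HC\E,\qquad (\E-E)D=HDH^{-1}(\E-E).
\end{gather*}
So $\E$ preserves $\cV'$, and $\hD$ satisfies \eqref{equiv} in rank $n-1$.

When a site is added, set $\E^z=H^{-1}(\E-E)$, with $H$ and $E$ acting on the new site. This operator kills the new vacuum. Multiplying \eqref{cov} for $W=\cT^z(x)$ on the left by $H^{-1}\otimes1$ shows that $\E^z$ and $\cT^z$ satisfy \eqref{equiv}.

Iterating, we obtain an operator $\E'$ with the same two properties on the nested representation. The relation for $\E B$ gives $\E\,\bB=\bB\,\E'$. Formula \eqref{EB} now follows from the induction hypothesis applied to $\E'\Phi$. Indeed, by Lemmas~\ref{L:nest} and~\ref{L:site}(i), the functions $P_j$ and $Q_j$ of the nested representation coincide with the original ones.

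\medskip\noindent\emph{The case $a=1$.} By \eqref{comp}, moving $\E_1$ through an entry of $A$ or $D$ produces only an entry of $C$. So $\cV'\cap\ker\E_1$ is stable under $\hD$. It contains $\Omega$, and hence all the components of $\Phi$. Therefore $\E_1\bB\Phi=\E_1(\bB)\Phi$, where $\E_1(\bB)$ is computed by the Leibniz rule \eqref{defE} from
\[
\E_1\big(B(y)\big)=\langle e_2|\big(D(y)-A(y)\big)=\langle e_2|\big(\hD(y)-q\hA(y)\big).
\]

In each term of $\E_1(\bB)$ we move $A$ and $\hD$ to the right. Since $\E_1$ respects the reflection equation, $\E_1(\bB)=\E_1(\bB^{(j)})S_j$, and the symmetry argument of Appendix~\ref{app:off} applies. It is thus enough to find the terms whose last factor has the argument $u=u_M$. They arise only when $\E_1$ acts on the leftmost factor $B_M(u)$ and the argument is kept afterwards. Their sum, applied to $\Phi(J)$, is
\begin{equation}\label{termM}
B_{M-1}(u_{M-1})\cdots B_1(u_1)\,\langle e_2|_M\Big[\cT''_M(qu)-q\,\widehat\alpha_1(u)\prod_{k<M}\frac{f(u_k/u)}{f(uu_k)}\Big]\Phi(J).
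\end{equation}

By Lemma~\ref{L:site}(i) and (ii), adding a site $z$ to any representation and taking the first coordinate in that site multiplies a Bethe vector by $\prod f(vz)$. The product runs over the roots $v$ of the first colour. In the nested representation the first basis vector is $e_2$, the last site is $z=qu$, and these roots are $qu_l$, $l\in J_2$. Hence
\[
\langle e_2|_M\,\Phi(J)=\prod_{l\in J_2}f(q^2uu_l)\ \Phi(J\setminus M).
\]
By Lemma~\ref{L:site}(iii), the operator $\cT''_M(qu)$ replaces the site $z$ by $1/z$. It also multiplies the Bethe vector by the first vacuum eigenvalue of $\cT''$ at $qu$, which is given by Lemma~\ref{L:site}(i). Hence
\[
\langle e_2|_M\,\cT''_M(qu)\Phi(J)=\alpha_2(u)\prod_{k<M}f(u/u_k)f(q^2uu_k)\prod_{l\in J_2}f(u_l/u)\ \Phi(J\setminus M).
\]
So \eqref{termM} equals $b_M(J)\,\BB(J\setminus M)$. Summing over $j\in J_1$ gives \eqref{EB}.
\end{proof}

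\end{document}
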